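\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The volume of a surface pair under a finite map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{volume} $\Vol(X,C)$ of a normal surface singularity with a weighted curve $C$ was defined by Wahl, using Zariski decomposition. He proved that a map of pairs $(Y,C')\to(X,C)$ of degree $d$ satisfies $\Vol(Y,C')\geq d\cdot\Vol(X,C)$, and that log covers give equality. We give a short proof, which consists of completing a square and computing a Jacobian. It yields one estimate (4.1), bounding the difference of the two sides above and below by intersection numbers with a ramification divisor. The inequality, the equality, independence of the resolution, and monotonicity in the weights can all be read off from it. So can a converse (4.3): when $\Vol(Y,C')>0$, only log covers give equality.
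\end{abstract}
\maketitle

\section{Introduction}

An invariant of $3$-manifolds is \emph{characteristic}, in the terminology of Milnor and Thurston \cite{MT}, if passing to a $d$-sheeted covering multiplies it by $d$. Wahl \cite{w} found such an invariant for the link of a complex normal surface singularity $(X,0)$. It is $\Vol(X)=-P\cdot P$, where $P$ is the nef part of $K_{\tilde X}+E$ on a good resolution $(\tilde X,E)$.

In \cite{W} he treats \emph{surface pairs} $(X,C=\sum c_iC_i)$, which include the orbifold case $c_i=1/n_i$. Here $\Vol(X,C)=-P\cdot P$, where $P$ is now the nef part of
$$L=K_{\tilde X}+E+\sum(1-c_i)\tilde C_i$$
on a log resolution. His main theorem is the following (the definitions are recalled in Section 3).

\begin{theorem}[{Wahl \cite[\S1, (5.4), (5.5)]{W}}]\label{main}
Let $(X,C=\sum c_iC_i)$ be a surface pair.
\begin{enumerate}
\item $\Vol(X,C)$ is a non-negative rational number, which can be computed from the decorated graph of any log resolution.
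\item Every map of pairs $f:(Y,C')\to(X,C)$ of degree $d$ satisfies
$$\Vol(Y,C')\geq d\cdot\Vol(X,C).$$
For a log cover the two sides are equal.
\item $\Vol(X,C)=\Vol(X)$ when all $c_i=1$.
\item If $C'=\sum c_i'C_i$ with $0\leq c_i'\leq c_i$, then
$$\Vol(X)\leq\Vol(X,C)\leq\Vol(X,C').$$
\end{enumerate}
\end{theorem}

The proof in \cite{W}, modelled on \cite{w}, has three separate parts. Independence of the resolution is checked one blow-up at a time. For a log cover, one normalizes $\tilde X$ in the function field of $Y$, resolves the resulting cyclic quotient singularities, and identifies the Zariski decomposition upstairs. For the inequality, one also gives the branch locus normal crossings, and compares spaces of sections by means of the asymptotic Riemann--Roch formula \cite[(1.6)]{w}
$$\dim H^0(\tilde X-E,\mathcal L^n)/H^0(\tilde X,\mathcal L^n)=(-P\cdot P)\,n^2/2+O(n).$$
Part (4) rests on this formula as well.

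When there is no curve $C$, statement (2) is known in all dimensions. Fulger \cite{Fu} obtains it by counting sections, and Boucksom, de Fernex and Favre \cite{BdFF} by using nef envelopes of $b$-divisors; Zhang \cite{Z} relates the latter volume to log canonical modifications. On a surface the envelope method avoids Riemann--Roch. It relies instead on the maximality of $P$ among nef divisors below $L$, on the transformation law for envelopes, and on monotonicity of intersection numbers.

The proof given here uses none of these tools. It starts from the fact that $-P\cdot P$ is a convex function of $L$, and so lies above its tangent planes. This takes one line to verify (Lemma \ref{square}). Using the tangent plane at each end of a segment gives:

\begin{theorem*}[\ref{estimate}]
Let $(Y,C')$ and $(X,C)$ be any two surface pairs, $f:Y\to X$ a finite map of degree $d$, and $g:\tilde Y\to\tilde X$ any lift of $f$ to log resolutions. Let $P'$ and $P$ be the two nef parts, and $\tilde R$ the proper transform of the ramification divisor of the pairs. Then
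$$-2\,g^*P\cdot\tilde R\ \leq\ \Vol(Y,C')-d\cdot\Vol(X,C)\ \leq\ -2\,P'\cdot\tilde R.$$
\end{theorem*}

For a map of pairs $\tilde R$ is effective, which makes the left side non-negative. For a log cover $\tilde R=0$, so both bounds vanish. Taking $f$ to be the identity gives independence of the resolution and part (4). With no further work one finds all cases of equality:

\begin{theorem*}[\ref{maps}]
A map of pairs gives equality in Theorem \ref{main}(2) if and only if it is a log cover or $\Vol(Y,C')=0$.
\end{theorem*}

The ingredients are classical. Lemma \ref{square} is the usual gradient inequality for the squared distance to a convex cone (cf.\ Moreau \cite{Mo}). Convexity properties of local volumes appear in \cite{BdFF} and \cite{Fu}, and Zariski decomposition is treated as pure linear algebra in \cite{BCK}. Proposition \ref{ram} is a form of the logarithmic ramification formula \cite[Ch.~11]{I}; the idea of applying it to a lift of $f$ is Wahl's. Ramification formulas are also the basic tool in the work on endomorphisms of singularities in \cite{Fa} and \cite{BH}. What is contributed here is the two-sided estimate, and the deduction of the whole of Theorem \ref{main} from it.

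Section 2 contains the linear algebra, Section 3 the Jacobian computation, and Section 4 the proofs of the theorems. No result of \cite{w} or \cite{W} is used. We take for granted only resolution of singularities and of indeterminacy for surfaces, the projection formula, and the connectedness and negative definiteness of exceptional curves.

\section{Zariski decomposition and convexity}

Let $(\tilde X,E)\to(X,0)$ be a resolution of a normal surface singularity, with $E=\sum E_j$ the reduced fibre over $0$. (If $X$ is smooth, blow up at least once.) Then $E$ is connected, and the matrix $(E_i\cdot E_j)$ is negative definite \cite{M}.

By a \emph{cycle} we mean a $\Q$-divisor supported on $E$. A cycle $Q$ is \emph{nef} if all $Q\cdot E_j\geq0$. Every $\Q$-divisor $L$ on $\tilde X$ is numerically equivalent ($\equiv$) to a unique cycle, namely the one having the same intersection numbers with the $E_j$. The \emph{Zariski decomposition} of $L$ (Sakai \cite[p.~408]{S}; see also Remark \ref{exist}) is the unique expression
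$$L\equiv P+N$$
in which $P$ is a nef cycle, $N$ is an effective cycle, and $P\cdot N=0$. We write
$$v(L):=-P\cdot P\in\Q_{\geq0}.$$

\begin{lemma}\label{square}
Any two Zariski decompositions $L\equiv P+N$ and $L'\equiv P'+N'$ on the same resolution satisfy
$$-2P\cdot(L'-L)\ \leq\ v(L')-v(L)\ \leq\ -2P'\cdot(L'-L).$$
\begin{proof}
We have $P\cdot(L'-L)=P\cdot P'+P\cdot N'-P\cdot P$. Therefore
\begin{equation}\tag{$*$}
v(L')-v(L)+2P\cdot(L'-L)=-(P'-P)^2+2P\cdot N'.
\end{equation}
On the right, the first term is $\geq0$ by negative definiteness, and the second because $P$ is nef and $N'$ is effective. This is the first inequality. Exchanging $L$ and $L'$ gives the second.
\end{proof}
\end{lemma}

To determine signs we use the standard negativity lemma.

\begin{lemma}\label{neg}
A non-zero nef cycle $Q$ has all of its coefficients negative.
\begin{proof}
Write $Q=A-B$, with $A,B$ effective and without common components. Then $0\leq Q\cdot A\leq A\cdot A$, so $A=0$. If $\Supp B\neq E$, then by connectedness some $E_j\not\subset\Supp B$ meets $B$. This gives $Q\cdot E_j<0$, a contradiction.
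\end{proof}
\end{lemma}

\begin{remark}\label{exist}
For completeness, here is why the Zariski decomposition exists. Give the space of real cycles the Euclidean norm $(-Z\cdot Z)^{1/2}$, and regard $L$ as a cycle. Let $N$ be an effective real cycle nearest to $L$, and put $P=L-N$. Replacing $N$ by $N+\epsilon E_j$ changes the squared distance by $2\epsilon P\cdot E_j+O(\epsilon^2)$. So $P\cdot E_j\geq0$, with equality for $E_j\subset\Supp N$. These equalities form a non-singular rational linear system for the non-zero coefficients of $N$. Hence $N$ is rational, and can be found by trying the finitely many possible supports.

For uniqueness, take two decompositions of $L$, labelled so that $-P'\cdot P'\leq-P\cdot P$. The left side of $(*)$ is then $\leq0$, which forces $P'=P$.
\end{remark}

\section{Surface pairs and their ramification}

A \emph{surface pair} $(X,C=\sum c_iC_i)$ consists of a complex normal surface germ $(X,0)$, finitely many distinct irreducible curve germs $C_i$ on it, and weights $c_i\in[0,1]\cap\Q$. We call the $C_i$ the \emph{marked curves}. (Theorem \ref{main} is stated in \cite{W} for $c_i>0$, but marked curves of weight $0$ cause no difficulty.) It is convenient to give every irreducible curve on $X$ a weight:
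$$c(C_i)=c_i,\qquad c(G)=1\ \text{ if $G$ is unmarked}.$$

A \emph{log resolution} is a resolution $(\tilde X,E)$ on which $E+\sum\tilde C_i$ has simple normal crossings, a tilde denoting proper transform. On it, set
$$\Delta=E+\sum(1-c_i)\tilde C_i,\qquad L=K_{\tilde X}+\Delta.$$

\begin{definition}[\cite{W}]
$\Vol(X,C):=v(L)$. With no marked curves, this is $\Vol(X)$.
\end{definition}

That the choice of log resolution is immaterial will be shown in Corollary \ref{indep}, and is not used before then.

Now let $(Y,C')$ be a second pair, with weights $c'$, and let $f:(Y,0)\to(X,0)$ be finite of degree $d$. Write $m_G$ for the ramification index of $f$ along an irreducible curve $G\subset Y$.

\begin{definition}[\cite{W}]
$f$ is a \emph{map of pairs} if $C'=f^*C$; that is, the marked curves of $Y$ are the components $G$ of $f^{-1}(\bigcup C_i)$, and their weights are $c'(G)=m_G\,c(f(G))$. It is a \emph{log cover} if, in addition, $m_G=1$ for every unmarked $G$.
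\end{definition}

On $Y-\{0\}$ the map ramifies exactly along the zero divisor of its Jacobian. So the last condition says that $f$ is unramified away from $0$ and the marked curves.

Whether or not $f$ is a map of pairs, define the \emph{ramification divisor of the pairs} to be the finite sum
$$R:=\sum_{G\subset Y}\bigl(m_G\,c(f(G))-c'(G)\bigr)\,G.$$

Choose log resolutions $(\tilde X,E)$ and $(\tilde Y,F)$ of the two pairs. After blowing up finitely many points over $0\in Y$, which leaves $\tilde Y$ a log resolution, $f$ lifts to a holomorphic map
$$g:\tilde Y\to\tilde X.$$
For suitable small representatives of the germs, $g$ is proper of degree $d$ and $g^{-1}(E)=F$. Any such lift will do; nothing is required of the branch locus. Let $\Delta'$ and $L'$ be the analogues on $\tilde Y$ of $\Delta$ and $L$.

\begin{proposition}\label{ram}
$L'-g^*L\equiv\tilde R+Z$, where $Z$ is an effective cycle with $g_*Z=0$.
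\begin{proof}
Let $J$ be the divisor of the Jacobian of $g$, so that
$$L'-g^*L\equiv J+\Delta'-g^*\Delta.$$
We compute the coefficient on the right of an irreducible curve $G\subset\tilde Y$. Give exceptional curves weight $0$, and let proper transforms keep their weights. Then the coefficient of any curve in $\Delta$ or $\Delta'$ is $1$ minus its weight.

Suppose $g(G)$ is a curve. At a general point of $G$, the map has the form $(t,s)\mapsto(t^m,s)$, with $G=\{t=0\}$. So the coefficient is
$$(m-1)+\bigl(1-c'(G)\bigr)-m\bigl(1-c(g(G))\bigr)=m\,c(g(G))-c'(G).$$
For $G\subset F$ this is $0$, as both weights vanish. For the other $G$ it is the coefficient in $\tilde R$.

Suppose $g(G)$ is a point. Since $f$ is finite, $G\subset F$, so $G$ has coefficient $1$ in $\Delta'$. By normal crossings, there are coordinates $x,y$ at the point $g(G)$ with $\Delta\leq\dv(xy)$. At a general point of $G=\{t=0\}$, write $g^*x=t^au$ and $g^*y=t^bw$, with $u,w$ units. The form
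$$g^*\Bigl(\frac{dx\wedge dy}{xy}\Bigr)=\Bigl(a\frac{dt}{t}+\frac{du}{u}\Bigr)\wedge\Bigl(b\frac{dt}{t}+\frac{dw}{w}\Bigr)$$
has at most a simple pole along $G$, and its divisor is $J-g^*\dv(xy)\leq J-g^*\Delta$. So the coefficient of $G$ in $J+\Delta'-g^*\Delta$ is $\geq0$. These terms make up $Z$.
\end{proof}
\end{proposition}

\section{Volumes under maps and log covers}

Keep the notation of Section 3, with Zariski decompositions $L\equiv P+N$ on $\tilde X$ and $L'\equiv P'+N'$ on $\tilde Y$.

\begin{theorem}\label{estimate}
For any two pairs, any finite map $f$ of degree $d$, and any lift $g$,
$$-2\,g^*P\cdot\tilde R\ \leq\ v(L')-d\cdot v(L)\ \leq\ -2\,P'\cdot\tilde R.$$
In particular:
\begin{enumerate}
\item If $R=0$, then $v(L')=d\cdot v(L)$.
\item If $R\geq0$, then $v(L')\geq d\cdot v(L)$, and the inequality is strict unless $R=0$ or $v(L)=0$.
\end{enumerate}
\begin{proof}
By the projection formula, $g^*P$ is nef and $g^*$ multiplies intersection numbers of cycles by $d$. So $g^*L\equiv g^*P+g^*N$ is a Zariski decomposition, and $v(g^*L)=d\cdot v(L)$. Apply Lemma \ref{square} to $g^*L$ and $L'$. By Proposition \ref{ram}, it reads
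$$-2\,g^*P\cdot(\tilde R+Z)\ \leq\ v(L')-d\cdot v(L)\ \leq\ -2\,P'\cdot(\tilde R+Z).$$
We may drop $Z$ on the left because $g^*P\cdot Z=P\cdot g_*Z=0$, and on the right because $P'\cdot Z\geq0$. This proves the estimate, and with it (1).

For (2), the lower bound is $0$ if $R=0$ or $P=0$. Otherwise all coefficients of $g^*P$ are negative (Lemma \ref{neg}), while each component of $\tilde R$ meets $F$ without lying in it. So the lower bound is positive.
\end{proof}
\end{theorem}

The next three statements are special cases, and together they prove Theorem \ref{main}.

\begin{corollary}\label{indep}
$\Vol(X,C)\in\Q_{\geq0}$ is the same on all log resolutions, and can be computed from the decorated graph of any of them.
\begin{proof}
Any two log resolutions are dominated by a third. Apply Theorem \ref{estimate}(1) with $f$ the identity and $C'=C$.

The decorated graph records the numbers $E_i\cdot E_j$ and $\tilde C_i\cdot E_j$, the weights $c_i$, and the genera $p_j$ of the $E_j$. By adjunction it determines
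$$L\cdot E_j=2p_j-2+(\Delta-E_j)\cdot E_j,$$
and hence $P$, as in Remark \ref{exist}.
\end{proof}
\end{corollary}

\begin{theorem}\label{maps}
A map of pairs $f:(Y,C')\to(X,C)$ of degree $d$ satisfies
$$\Vol(Y,C')\geq d\cdot\Vol(X,C).$$
Equality holds if and only if $f$ is a log cover or $\Vol(Y,C')=0$.
\begin{proof}
For a map of pairs the marked curves cancel out of $R$, leaving
$$R=\sum_{G\ \text{unmarked}}(m_G-1)\,G.$$
So $R\geq0$, and $R=0$ exactly for a log cover. Theorem \ref{estimate} gives the inequality, and equality for a log cover. For any other map of pairs, it shows that equality forces $\Vol(X,C)=0$, and thus $\Vol(Y,C')=0$. Conversely, if $\Vol(Y,C')=0$, the inequality makes both sides vanish.
\end{proof}
\end{theorem}

\begin{corollary}
If all $c_i=1$, then $\Vol(X,C)=\Vol(X)$. For any $C=\sum c_iC_i$ and $C'=\sum c'_iC_i$ with $0\leq c'_i\leq c_i\leq1$,
$$\Vol(X)\leq\Vol(X,C)\leq\Vol(X,C').$$
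\begin{proof}
When all $c_i=1$ we have $L=K_{\tilde X}+E$, which gives the first assertion. The identity map from $(X,C')$ to $(X,C)$ has $R=C-C'\geq0$, so Theorem \ref{estimate}(2) gives the right-hand inequality. The left-hand one is the same statement for $C\leq\sum C_i$.
\end{proof}
\end{corollary}

We close with an example showing that the factor $2$ cannot be improved on either side of Theorem \ref{estimate}.

\begin{example}
Let $X=Y=\C^2$ and $f(x,y)=(x^k,y^k)$, with $k\geq2$. Let $C$ consist of $n\geq5$ lines through $0$, none of them an axis, each of weight $1/2$. Then $C'=f^*C$ consists of $kn$ lines of weight $1/2$, and $R$ is $k-1$ times the sum of the axes.

One blow-up resolves each pair, and $f$ lifts with $g^*E=kF$. With $\chi=n/2-2$ and $\chi'=kn/2-2$, one finds $P=-\chi E$ and $P'=-\chi'F$. So the volumes are $\chi^2$ and $\chi'^2$, and the estimate becomes
$$4(k-1)\,k\chi\ \leq\ \chi'^2-k^2\chi^2\ \leq\ 4(k-1)\,\chi'.$$
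Since $\chi'-k\chi=2(k-1)$, the middle term is the average of the two bounds. Their ratio tends to $1$ as $n\to\infty$.
\end{example}

\end{document}
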